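# Exact bound on pair condensation in the SU(3) Fermi gas in three and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study atoms in three hyperfine states with an SU(3)-invariant contact attraction, without the mean-field approximation. We prove an inequality that bounds the number of pairs in any uniform condensate in terms of the density and the excitation energy, with a constant independent of the cutoff. In two dimensions the ground-state condensate fraction is at most of order $\epsilon_F/\epsilon_B$, the ratio of the Fermi energy to the dimer binding energy. It therefore tends to $0$ at strong coupling, where the extended BCS equations give $1$. In three dimensions the equilibrium condensate fraction vanishes in the zero-range limit for every scattering length and temperature. We also show that ground states keep all three components where mean-field theory loses one. Nothing is assumed about bound states of four or more atoms.

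## I. Introduction

Three-component Fermi gases have been realized with $^6$Li [1,2], and their crossover from Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation has been analyzed in mean-field theory [3–5]. In that theory two colors pair and the third stays normal. Salasnich [5] obtained the condensate fraction, the populations and the sound velocity in three and two dimensions. In both cases the condensate fraction tends to one at strong coupling, and the unpaired color disappears. In two dimensions it disappears at $\epsilon_B=3\epsilon_F$, where the sound velocity jumps.

Three different colors can also form a trimer, and many authors have argued that trimers replace the condensate at strong coupling. The evidence includes variational calculations [6] and exact diagonalization of small lattices [7]. Closest to our work are the low-density analyses of Nishida [8] in three dimensions and of Kirk and Parish [9] in two. They treat the gas as a weakly interacting mixture of small molecules, taking for granted that no larger cluster or dense liquid has lower energy. We know of no proof of that assumption. Rigorous energy bounds were recently obtained by Goto [10], but for two components.

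In this paper we determine the strong-coupling limit of the condensate fraction rigorously, without identifying the ground state. The argument has two parts. A uniform pair condensate in a dilute gas needs many atoms with at most one close neighbor. Such atoms cost energy, because they could be removed and reinserted elsewhere as trimers.

We set $\hbar=m=1$ and regularize the contact interaction on a periodic lattice of spacing $\ell$ and side $L$, in dimension $d=2$ or $3$. We take $L/\ell$ even. There are $M=(L/\ell)^d$ sites and $N$ fermions with colors $\alpha=R,G,B$, at density $n=N/L^d$. The Hamiltonian is

$$
H=\sum_i T_i-U\sum_{i<j}\delta_{x_i,x_j},\qquad
(T\psi)(x)=\frac1{2\ell^2}\sum_e\,[\psi(x)-\psi(x+e)],\tag{1}
$$

where $U>0$ and $e$ runs over the $2d$ lattice steps. The dispersion is $\epsilon_k=\ell^{-2}\sum_\nu(1-\cos k_\nu\ell)$.

Let $E(N)$ be the lowest energy over all color populations. If $3$ divides $N$, it is attained at equal populations, since every SU(3) multiplet then contains a balanced state. Let $-\epsilon_B$ and $-\epsilon_3$ be the bottoms of the spectra of two and three atoms of different colors on the infinite lattice. Thus $\epsilon_B=0$ if there is no dimer. Throughout, $C$ denotes absolute constants.

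## II. Exact bound on the condensate

Write $\xi=(x,\alpha)$, and let $\varphi(\xi,\xi')$ be a normalized antisymmetric pair orbital. Its occupation and the corresponding condensate fraction are

$$
N_\varphi=\langle D^\dagger D\rangle,\qquad
D=\frac1{\sqrt2}\sum_{\xi,\xi'}\overline{\varphi(\xi,\xi')}\,\hat\psi_{\xi'}\hat\psi_\xi,\qquad
f=\frac{2N_\varphi}{N}.
$$

One always has $f\le1$ [11]. For a BCS state and the optimal orbital, $N_\varphi$ reduces in a large system to the condensate number used in Ref. [5].

We call $\varphi$ *uniform* if $\sum_{\alpha,\xi'}|\varphi((x,\alpha),\xi')|^2=1/M$ for every site $x$. Every orbital of definite total momentum is uniform, whatever its size and color structure. For translation-invariant states, the following bound therefore controls the largest eigenvalue of the two-body density matrix.

**Theorem.** *Suppose $\epsilon_3>0$, and let $r_0=\max(\ell,\epsilon_3^{-1/2})$. For every state of $N\ge2$ atoms, pure or mixed, and every uniform orbital,*

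$$
N_\varphi\le C\left[\,n r_0^d\,N+1+\frac{\langle H\rangle-E(N)}{\epsilon_3}\right].\tag{2}
$$

*The constant does not depend on $U$, $\ell$, $L$ or $N$.*

Since $N_\varphi\le N/2$, it suffices to treat $nr_0^d<c_0$, where $c_0$ is a small absolute constant chosen last. In particular $L/r_0$ is then large.

We use the lattice form of the standard localization formula [12]. For a real function $F$ of the positions $X=(x_1,x_2,\dots)$,

$$
\langle F\Psi,HF\Psi\rangle-\operatorname{Re}\langle F^2\Psi,H\Psi\rangle\le\langle\Psi,\Gamma(F)\Psi\rangle,\qquad
\Gamma(F)=\frac1{4\ell^2}\sum_{X'}[F(X')-F(X)]^2 .\tag{3}
$$

Here $X'$ differs from $X$ by one step of one atom. Indeed, the left side equals $(4\ell^2)^{-1}\sum_{X,X'}[F(X')-F(X)]^2\operatorname{Re}\overline{\Psi(X)}\Psi(X')$. No permutation symmetry of $F$ is needed.

### Step 1. The trimer

We first show that $\epsilon_3\ge3\epsilon_B$. This is a lattice version of an inequality of Bruch and Sawada [13].

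Suppose $\epsilon_B>0$. Let $b$ be the dimer wave function, with $\hat b(k)=(2\epsilon_k+\epsilon_B)^{-1}$. Put $g=b^2$ and $g_e(x)=b(x)b(x+e)$. The Fourier transform $\hat g$ is positive, being a convolution of positive functions. Multiplying the two-body equation by $b$ gives

$$
\ell^{-2}\sum_e(g-g_e)-U\delta_{x,0}\,g=-\epsilon_B\,g .
$$

Define $[p,q]=\sum_{r,r'}p(r)q(r')g(r-r')$. Take the zero-momentum trial state $b(x_1-x_2)b(x_1-x_3)b(x_2-x_3)$. Its squared norm per site is $[g,g]$, and its energy per site is

$$
3\Big\{\frac1{2\ell^2}\sum_e\big([g,g]-[g_e,g_e]\big)-U[\delta g,g]\Big\}
=-3\epsilon_B[g,g]-\frac3{2\ell^2}\sum_e[g-g_e,g-g_e].
$$

Now $[p,p]=\int|\hat p|^2\hat g$, where $\int$ is the Brillouin-zone average. Since $g_e$ is symmetric about $-e/2$, the function $\hat g_e$ is $e^{ik\cdot e/2}$ times a real function. Hence $|\hat g-\hat g_e|\ge|\sin(k\cdot e/2)|\,\hat g$, and

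$$
\epsilon_3\ge3\epsilon_B+\frac32\,\frac{\int\epsilon_k\,\hat g^3}{\int\hat g^3}.\tag{4}
$$

Next we confine the trimer. Let $s$ be a multiple of $4\ell$ with $6d\pi^2/s^2<\epsilon_3-\epsilon_B$. We claim that three atoms of different colors fit in an open cube of side $s$ with energy

$$
E_{\rm cube}\le-\epsilon_3+6d\pi^2/s^2 .\tag{5}
$$

For $u\in(s/4)\mathbb Z^d$, let $\chi_u(x)=\prod_\nu\cos[2\pi(x_\nu-u_\nu)/s]$ when $|x-u|_\infty<s/4$, and zero otherwise. Then $\sum_u\chi_u^2=1$. Apply (3) to a nearly minimizing three-body state, with the functions $\chi_{u_1}(x_1)\chi_{u_2}(x_2)\chi_{u_3}(x_3)$. The errors $\Gamma$ sum to at most $6d\pi^2/s^2$. So one piece has energy at most the right side of (5), up to an arbitrarily small error.

If one of its three supports were disjoint from the other two, this piece would have energy at least $-\epsilon_B$, which is impossible. Hence one support overlaps both others, and all three lie in the concentric cube of side $s$. This proves (5).

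Localizing two atoms in the same way, on a scale comparable to $L$, shows that their energy on the torus is at least $-\epsilon_L$, with

$$
\epsilon_L\le\epsilon_B+C/L^2 .\tag{6}
$$

### Step 2. The cost of removing atoms

Choose $s$ comparable to $r_0$, with $6d\pi^2/s^2\le\epsilon_3/8$. Let $\Psi$ be a ground state of $N'<N$ atoms. Let $N_z$ count the atoms with $|x-z|_\infty\le s$. Averaging over $z$ shows that some site has $\langle N_z\rangle\le n(3s)^d\le1/2$.

Put $J=\prod_i h(|x_i-z|_\infty)$, where $h$ vanishes up to $s/2$, equals $1$ beyond $s$, and is linear in between. Then

$$
\|J\Psi\|^2\ge1-\langle N_z\rangle,\qquad \Gamma(J)\le2dN_z/s^2 .
$$

By (3), the normalized state $J\Psi$ has energy at most $E(N')+2d/s^2$. It leaves a cube of side $s$ empty.

We place in this cube either the trimer (5) or one atom in its lowest Dirichlet orbital. Energies of states on disjoint sets of sites add, so

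$$
E(N'+3)\le E(N')-\tfrac34\epsilon_3,\qquad E(N'+1)\le E(N')+\tfrac14\epsilon_3 .
$$

Set $\beta=\epsilon_3/4$. Adding trimers and at most two single atoms gives $E(N)\le E(N-j)-\beta j+\epsilon_3$ for $0\le j\le N$. Equivalently, on all sectors with at most $N$ atoms,

$$
K:=H+\beta\hat N\ \ge\ E(N)+\beta N-\epsilon_3 .\tag{7}
$$

For small $c_0$, Eqs. (4) and (6) also give

$$
2\beta-\epsilon_L\ge\epsilon_3/8 .\tag{8}
$$

### Step 3. A condensate requires isolated atoms

The idea that geometric constraints on a removed particle limit condensation goes back to Penrose and Onsager [14]. We need a version for fermion pairs.

Let $w(x)=e^{-\theta|x|}$, where $|x|$ is the distance on the torus and $\theta=\theta_0/r_0$. The small absolute constant $\theta_0$ is fixed in Step 4. Put

$$
\eta=\frac NM\sum_xw(x)\le Cnr_0^d .
$$

For an atom $i$ in a given configuration define

$$
w_{ij}=w(x_i-x_j),\qquad S_i=\sum_{j\ne i}w_{ij},\qquad S_{ij}=S_i-w_{ij},\qquad \sigma_i=\min_{j\ne i}S_{ij},
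$$

with $\sigma_i=0$ if there is no other atom. Thus $\sigma_i$ is small when atom $i$ has at most one close neighbor. A smooth count of such atoms is

$$
\mathcal N=\sum_i\frac{\eta}{\eta+\sigma_i}.
$$

We claim that in every $N$-atom state

$$
N_\varphi\le\langle\mathcal N\rangle .\tag{9}
$$

Write $D\Psi=2^{-1/2}\sum_xv_x$, where

$$
v_x=\sum_\alpha a_{x\alpha}\hat\psi_{x\alpha}\Psi,\qquad a_\xi=\sum_{\xi'}\overline{\varphi(\xi,\xi')}\,\hat\psi_{\xi'} .
$$

The anticommutation relations and uniformity give $\sum_\alpha\|a_{x\alpha}\|^2=1/M$.

For a configuration $Z$ of the remaining $N-2$ atoms, put $G_x(Z)=\eta+\sum_{z\in Z}w(x-z)$. Then $\sum_xG_x(Z)\le2\eta M$. Applying the Cauchy-Schwarz inequality for each $Z$ gives

$$
\|D\Psi\|^2\le\eta M\sum_x\langle v_x,G_x^{-1}v_x\rangle .\tag{10}
$$

For a configuration of $N-1$ atoms, let $\tilde G_x$ be the smallest value of $G_x$ obtainable by deleting one atom. Let $P_\lambda$ and $\tilde P_\lambda$ project onto $G_x^{-1}>\lambda$ and $\tilde G_x^{-1}>\lambda$. Then $P_\lambda a_\xi=P_\lambda a_\xi\tilde P_\lambda$, and so $a_\xi^\dagger P_\lambda a_\xi\le\|a_\xi\|^2\tilde P_\lambda$. Integration over $\lambda>0$ gives

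$$
a_\xi^\dagger G_x^{-1}a_\xi\le\|a_\xi\|^2\,\tilde G_x^{-1}.
$$

The triangle and Cauchy-Schwarz inequalities in $\alpha$ now yield

$$
\sum_x\langle v_x,G_x^{-1}v_x\rangle\le\frac1M\sum_{x,\alpha}\big\|\tilde G_x^{-1/2}\hat\psi_{x\alpha}\Psi\big\|^2=\frac1M\Big\langle\sum_i\frac1{\eta+\sigma_i}\Big\rangle .
$$

Together with (10) this proves (9). Mixed states follow by linearity.

### Step 4. Isolated atoms cost energy

We test the state with a fictitious loss process. The use of dissipative perturbations to characterize ground states is classical [15], and our weights are of Agmon type [16].

Keep $\eta$ fixed. On configurations with at most $N$ atoms, define

$$
\Phi(t)=\min\{\sqrt\eta\,(t-1)_+,\,1\},\qquad F_i=\Phi(S_i^{-2}),\qquad F_{ij}=\Phi(w_{ij}^2/S_{ij}),
$$

with $\Phi(\infty)=1$. Put $W=\sum_iF_i^2+\sum_{i\ne j}F_{ij}^2$. These functions have three properties.

**(a) Supports.** If $F_i>0$, atom $i$ is alone on its site. If $F_{ij}>0$, every other atom $l$ satisfies $|x_i-x_l|>2|x_i-x_j|$. Hence no third atom shares a site with $i$ or $j$.

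This condition allows at most one $j$ for each $i$. By the triangle inequality, it also allows at most one $i$ for each $j$.

**(b) Size.** We have

$$
\mathcal N\le64(\eta N+W).\tag{11}
$$

If $\sigma_i>1/64$, the term of $\mathcal N$ belonging to $i$ is at most $64\eta$. A lone atom has $F_i=1$. In the remaining cases let $j$ be a nearest atom, so that $S_{ij}=\sigma_i$.

- If $w_{ij}^4\ge\sigma_i$, then $w_{ij}^2/S_{ij}\ge\sigma_i^{-1/2}$.
- Otherwise $S_i\le2\sigma_i^{1/4}$, and $S_i^{-2}\ge\sigma_i^{-1/2}/4$.

Either way, one argument of $\Phi$ is at least $\sigma_i^{-1/2}/4\ge2$. The corresponding $F^2$ is at least $\min\{\eta/(64\sigma_i),1\}$, which proves (11).

**(c) Gradients.** For small $\theta_0$,

$$
\sum_i\Gamma(F_i)+\sum_{i\ne j}\Gamma(F_{ij})\le C\theta^2(W+\eta N),\tag{12}
$$

with $C$ independent of $\theta_0$.

To see this, let $t$ be the argument of $\Phi$. If $t=\infty$, there are no further atoms and $F$ is constant. Otherwise, a step of atom $l$ changes each $w$ by a factor between $e^{-\theta\ell}$ and $e^{\theta\ell}$. Therefore $|\Delta\ln t|\le C\theta\ell\,p_l$. Here $p_l=1$ for the labeled atoms, and $p_l=w_{il}/S_i$ or $w_{il}/S_{ij}$ for the others. In both cases $\sum_lp_l^2\le3$.

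For small $\theta_0$, one step changes $t$ by at most a factor $2$. So $\Phi$ can change only if $1/2\le t\le2(1+\eta^{-1/2})$. In that range $\sqrt\eta\,t\le2(\Phi(t)+\sqrt\eta)$. Hence

$$
\Gamma(F)\le C\theta^2(F^2+\eta)\,\mathbf 1_{\{t\ge1/2\}} .
$$

For a pair, $t\ge1/2$ implies $w_{ij}\ge S_i/3$, which holds for at most three $j$ for each $i$. Summation gives (12). Since $\theta^2\le\theta_0^2\epsilon_3$, we can fix $\theta_0$ so that the coefficient $C\theta^2$ in (12) is at most $\epsilon_3/16$.

Now evolve the given state by the Lindblad equation [17]

$$
\frac{d\rho}{d\tau}=\sum_A\Big(A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\}\Big).
$$

The jump operators are $\hat\psi_\xi F_\xi$ and $\hat\psi_{\xi'}\hat\psi_\xi F_{\xi\xi'}$. Here $F_\xi$ and $F_{\xi\xi'}$ are the diagonal operators equal to $F_i$ and $F_{ij}$ for the atoms occupying $\xi$ and $\xi'$. Thus $\sum_AA^\dagger A=W$, and $\rho$ remains a mixture of states with definite particle number at most $N$.

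For one such state $\Psi$, single removals contribute to $d\langle H\rangle/d\tau$ the amount

$$
\sum_i\Big[\langle F_i\Psi,H^{(i)}F_i\Psi\rangle-\operatorname{Re}\langle F_i^2\Psi,H\Psi\rangle\Big],
$$

where $H^{(i)}$ is the Hamiltonian of the other atoms. By (a), atom $i$ does not interact on the support of $F_i$. Since $T_i\ge0$, replacing $H^{(i)}$ by $H$ can only increase this expression. By (3) it is then at most $\sum_i\langle\Gamma(F_i)\rangle$.

Pair removals are treated in the same way, except that the removed pair has energy at least $-\epsilon_L$. They contribute at most $\sum_{i\ne j}\langle\Gamma(F_{ij})+\epsilon_LF_{ij}^2\rangle$. Including the change of $\beta\hat N$, and using (8) and (12), we find

$$
\frac{d\langle K\rangle}{d\tau}\le\frac{\epsilon_3}{16}\big(\langle W\rangle+\eta N\big)-\frac{\epsilon_3}{8}\langle W\rangle=\frac{\epsilon_3}{16}\big(\eta N-\langle W\rangle\big).
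$$

But $K$ is bounded below by (7). Integrating up to $\tau=1$ gives

$$
\int_0^1\langle W\rangle_\tau\,d\tau\le\eta N+16+16\,\frac{\langle H\rangle_0-E(N)}{\epsilon_3}.\tag{13}
$$

The occupation probabilities evolve by a classical loss process with rates $F_i^2$ and $F_{ij}^2$. By (a), each atom is lost at total rate at most $3$. Losses can only decrease $\sigma_i$ for the survivors. Therefore $d\langle\mathcal N\rangle/d\tau\ge-3\langle\mathcal N\rangle$. Using (9) and (11),

$$
e^{-3}N_\varphi\le e^{-3}\langle\mathcal N\rangle_0\le\int_0^1\langle\mathcal N\rangle_\tau\,d\tau\le64\Big(\eta N+\int_0^1\langle W\rangle_\tau\,d\tau\Big).
$$

With (13) and $\eta\le Cnr_0^d$, this proves the theorem. ∎

### Populations

We record two further estimates, for $L\to\infty$ at fixed $n$ and $\ell$. Filling disjoint cubes with the trimers (5) gives

$$
\frac{E(N)}N\le-\frac{\epsilon_3}3+\frac{2d\pi^2}{s^2}+o(1)\tag{14}
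$$

for any admissible $s$ with $s^d<3/n$.

For two colors we use Goto's result (Propositions 2.1 and 2.2 of Ref. [10], whose proofs work on the torus). In our units it states that

$$
H_{RG}\ge-(N_R+N_G)\big(\epsilon_B/2+o(1)\big),\tag{15}
$$

uniformly in the particle numbers. A blue atom has nonnegative kinetic energy and interaction energy at least $-2U$. The same holds for each color, so every ground state satisfies

$$
\frac{\langle N_\alpha\rangle}N\ge\frac1{2U}\Big(-\frac{E(N)}N-\frac{\epsilon_B}2\Big)-o(1),\qquad\alpha=R,G,B .\tag{16}
$$

## III. Three dimensional case

The scattering length $a_F$ fixes the coupling through

$$
\frac1U=\frac1{U_c}-\frac{\ell^3}{4\pi a_F},\qquad \frac1{U_c}=\int\frac1{2\epsilon_k}.
$$

Watson's integral [18] gives $U_c\ell^2=3.956\ldots$. Placing three atoms on one site shows that

$$
\epsilon_3\ge3U-9/\ell^2 .\tag{17}
$$

For $|a_F|\ge3\ell$, including unitarity, we have $U\ell^2>3.5$. Hence $\epsilon_3>\ell^{-2}$ and $r_0=\ell$. The divergence of $\epsilon_3$ as $\ell\to0$ is the Thomas effect [19].

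Let $k_F=(2\pi^2n)^{1/3}$. In the thermodynamic limit, Eq. (2) gives for every ground state and every uniform orbital

$$
\boxed{\,f\le C\,(k_F\ell)^3\,}\tag{18}
$$

on both sides of the resonance.

The result extends to any temperature $T$, with $k_B=1$. The free energy of the canonical Gibbs state is at most $E(N)$. Its entropy is at most $\ln\binom{3M}{N}\le N\ln(3e/n\ell^3)$. This bounds $\langle H\rangle-E(N)$, and (2) becomes

$$
f\le C\Big[(k_F\ell)^3+T\ell^2\ln\frac{3e}{n\ell^3}\Big].\tag{19}
$$

Thus the equilibrium condensate fraction vanishes as $\ell\to0$ at fixed $n$, $a_F$ and $T$. Conversely, a state with a fixed condensate fraction $f>0$ lies above the ground state by an energy per atom at least of order $f/\ell^2$. In the zero-range limit, the mean-field crossover can therefore describe at most a metastable branch.

As $\ell\to0$ we have $U/U_c\to1$ and $\epsilon_B\ell^2\to0$. Equations (14), (16) and (17) then give

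$$
\liminf_{\ell\to0}\ \liminf_{L\to\infty}\frac{\langle N_\alpha\rangle}N\ge\frac12-\frac3{2U_c\ell^2}>0.12 .\tag{20}
$$

With this regularization, each color holds at least 12% of the atoms at every value of $1/(k_Fa_F)$. Mean-field theory instead loses one color for $1/(k_Fa_F)\gtrsim0.6$ [4,5].

## IV. Two dimensional case

Here a dimer exists for every $U>0$, with $1/U=\int(2\epsilon_k+\epsilon_B)^{-1}$. The Fermi energy is $\epsilon_F=2\pi n/3$. By (4), $r_0^2\le\ell^2+1/(3\epsilon_B)$. In the thermodynamic limit, Eq. (2) gives for every ground state and every uniform orbital

$$
f\le C\Big(\frac{\epsilon_F}{\epsilon_B}+n\ell^2\Big).
$$

Since $C$ does not depend on the cutoff, we may take the zero-range limit at fixed $n$ and $\epsilon_B$:

$$
\boxed{\ \limsup_{\ell\to0}f\le C\,\frac{\epsilon_F}{\epsilon_B}\ }\tag{21}
$$

The exact strong-coupling limit of the condensate fraction is therefore $0$, rather than the value $1$ found in Ref. [5].

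Equation (2) also constrains corrections to mean-field theory. For large $\epsilon_B/\epsilon_F$, any state that keeps a uniform condensate fraction of order one misses the ground-state energy by at least order $\epsilon_B$ per atom.

For the populations we can give an explicit threshold. We first evaluate (4) as $\ell\to0$, in units where $\epsilon_B=1$. On the Brillouin zone, $2\epsilon_p\ge4|p|^2/\pi^2$. Up to a common normalization, this gives $\hat g(k)\le C\ln(2+|k|)/(1+|k|^2)$ uniformly in $\ell$, so dominated convergence applies. The pointwise limit of $\hat g$ is proportional to

$$
\int_{\mathbb R^2}\frac{d^2p}{(p^2+1)(|k-p|^2+1)}=\frac{2\pi t}{\sinh2t},\qquad |k|=2\sinh t .
$$

Consequently

$$
\frac{\int k^2\hat g^3}{\int\hat g^3}\longrightarrow\frac{\int_0^\infty t^3\cosh^{-2}t\,dt}{\int_0^\infty t^3\sinh^{-2}(2t)\,dt}=\frac{9\zeta(3)/8}{3\zeta(3)/32}=12 .
$$

Since $\epsilon_k\to k^2/2$, Eq. (4) gives $\liminf_{\ell\to0}\epsilon_3\ge12\epsilon_B$. This is consistent with the numerical continuum value $16.52\,\epsilon_B$ [20], which we do not use.

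Now suppose $\epsilon_B\ge2\epsilon_F$, and let $s^2$ approach $3/n=2\pi/\epsilon_F$ from below. The confinement energy in (5) tends to $6\pi\epsilon_F<11\epsilon_B$, so $s$ is admissible for small $\ell$. Equation (14) yields

$$
\limsup_{\ell\to0}\ \limsup_{L\to\infty}\frac{E(N)}N\le-4\epsilon_B+2\pi\epsilon_F<-0.85\,\epsilon_B .\tag{22}
$$

By (15), for small $\ell$ every state with only two colors lies at least $0.35\,\epsilon_B$ per atom above the ground state. By (16), each color has positive density in every ground state.

The range $\epsilon_B\ge2\epsilon_F$ contains the mean-field transition point $\epsilon_B=3\epsilon_F$ and the whole two-color phase beyond it. The disappearance of a color, which produces the sound-velocity jump of Ref. [5], thus does not occur for any sufficiently small lattice spacing.

## V. Conclusions

We have bounded the pair condensate of the attractive SU(3) Fermi gas without approximation and uniformly in the cutoff. The uniform condensate fraction vanishes at strong coupling in two dimensions. In three dimensions it vanishes in the zero-range limit at every scattering length. This proves a central prediction of the trimer picture [6–9] without its assumption on larger clusters. The proof of the theorem carries over to any larger number of colors.

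Several questions remain open.

- We have not optimized $C$, nor shown that $f$ is exactly zero at finite $\epsilon_F/\epsilon_B$.
- The theorem concerns uniform condensates. It does not exclude superfluidity inside a hypothetical dense self-bound droplet.
- In two dimensions the energy gap between two-color states and the ground state is uniform in $\ell$, but the population bound (16) is not.
- We have not proved that the ground state is a Fermi liquid of trimers, and we have not determined its sound velocity. Both would require control of clusters of four or more atoms.

## References

[1] T. B. Ottenstein, T. Lompe, M. Kohnen, A. N. Wenz, and S. Jochim, Phys. Rev. Lett. **101**, 203202 (2008).

[2] J. H. Huckans, J. R. Williams, E. L. Hazlett, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. **102**, 165302 (2009).

[3] L. He, M. Jin, and P. Zhuang, Phys. Rev. A **74**, 033604 (2006).

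[4] T. Ozawa and G. Baym, Phys. Rev. A **82**, 063615 (2010).

[5] L. Salasnich, arXiv:1108.0076; see also Phys. Rev. A **83**, 033630 (2011).

[6] Á. Rapp, G. Zaránd, C. Honerkamp, and W. Hofstetter, Phys. Rev. Lett. **98**, 160405 (2007).

[7] G. Klingschat and C. Honerkamp, Phys. Rev. B **82**, 094521 (2010).

[8] Y. Nishida, Phys. Rev. Lett. **109**, 240401 (2012).

[9] T. Kirk and M. M. Parish, Phys. Rev. A **96**, 053614 (2017).

[10] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[11] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[13] L. W. Bruch and K. Sawada, Phys. Rev. Lett. **30**, 25 (1973).

[14] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[15] O. Bratteli, A. Kishimoto, and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

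[17] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).

[18] G. N. Watson, Q. J. Math. **10**, 266 (1939).

[19] L. H. Thomas, Phys. Rev. **47**, 903 (1935).

[20] H.-W. Hammer and D. T. Son, Phys. Rev. Lett. **93**, 250408 (2004).
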